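\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\RM{\mathbb{R}}
\def\ZM{\mathbb{Z}}
\def\CM{\mathbb{C}}
\def\HM{\mathbb{H}}
\def\HP{\mathbb{H}\mathrm{P}}
\def\gg{\mathfrak{g}}
\def\kk{\mathfrak{k}}
\def\mm{\mathfrak{m}}
\def\nn{\mathfrak{n}}
\def\T{\mathrm{T}}
\def\E{\mathrm{E}}
\def\F{\mathrm{F}}
\def\Gr{\mathrm{Gr}}
\def\Sp{\mathrm{Sp}}
\def\SU{\mathrm{SU}}
\def\Spin{\mathrm{Spin}}
\def\bb{\mathrm{b}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\theoremstyle{definition}
\newtheorem{ere}[epr]{Remark}

\title[Almost complex structures and twistor spaces]{Almost complex
structures on quaternion-K\"ahler manifolds: a twistor proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gauduchon, Moroianu and Semmelmann
that the Grassmannians $\Gr_2(\CM^{n+2})$ are the only weakly complex compact
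quaternion-K\"ahler manifolds of positive scalar curvature and dimension
$4n\ge 8$. The obstruction comes from the antipodal map of the twistor space,
and is computed without spinors, characteristic classes or index formulas.
The analogous theorem for inner symmetric spaces follows by deleting vertices
from Dynkin diagrams.
\end{abstract}

\maketitle

\section{Introduction}

The quaternionic projective spaces $\HP^n$ were among the first manifolds shown
to carry no almost complex structure. F.~Hirzebruch \cite{h53} treated the case
$n\ge4$ in 1953, and W.~S.~Massey \cite{m62} later covered all $n$ by means of
K-theory.

These spaces are the model examples of \emph{quaternion-K\"ahler manifolds},
the connected Riemannian manifolds $M^{4n}$, $n\ge2$, with holonomy in
$\Sp(n)\cdot\Sp(1)$. Such a manifold carries a parallel rank $3$ bundle
$\mathrm{Q}\subset\mathrm{End}(\T M)$ modelled on the imaginary quaternions. We
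say that $M$ is \emph{of positive type} if it is compact and has positive scalar
curvature. In that case no section of $\mathrm{Q}$ is an almost complex
structure, by a result of D.~Alekseevsky, S.~Marchiafava and M.~Pontecorvo
\cite{amp98}.

A manifold is \emph{weakly complex} if its tangent bundle admits a complex
structure after a trivial real bundle is added to it. Our main purpose is to
give a simpler proof of the following theorem of P.~Gauduchon, A.~Moroianu and
U.~Semmelmann.

\begin{ath}[{\cite[Theorem 1.1]{gms}}]\label{main}
If a quaternion-K\"ahler manifold $M^{4n}$ of positive type, $n\ge2$, is weakly
complex, then it is isometric to $\Gr_2(\CM^{n+2})$ with a symmetric metric.
\end{ath}

As in \cite{gms}, what has to be shown is that $\bb_2(M)$ is odd. The
Grassmannian is then recognized by the rigidity theorem of C.~LeBrun and
S.~Salamon \cite[Corollary 4.3]{ls94}, which both proofs quote:
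\begin{enumerate}
\item[(R)] \emph{A quaternion-K\"ahler manifold $M^{4n}$ of positive type with
$\bb_2(M)\ne0$ is isometric to $\Gr_2(\CM^{n+2})$ with a symmetric metric.}
\end{enumerate}

In \cite{gms} the parity of $\bb_2(M)$ comes from a Dirac operator on $M$, built
from a locally defined spinor bundle and a locally defined twisting bundle. Its
index is evaluated twice. The LeBrun--Salamon index formula
\cite[Theorem 5.1]{ls94} (see also \cite{sw02}) gives $-1-\bb_2(M)$, and the
Atiyah--Singer theorem shows that the result is even.

We need neither formula, and all our bundles are globally defined. On the
twistor space $\pi:Z\to M$, with contact distribution $D$ and contact line
bundle $L$, one has
$$
\pi^*\T M^{\CM}\otimes L^{-1}\;\cong\;D^*\oplus(D^*\otimes L^{-1}).
$$
The only cohomology of the right-hand side is $H^{1,1}(Z)$, of dimension
$1+\bb_2(M)$. If $\T M$ is complex, the left-hand side is a sum of two bundles
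exchanged by the antipodal map of $Z$, so its Euler characteristic is even. The
idea of a parity obstruction, and the integer $-1-\bb_2(M)$ itself, are due to
\cite{gms}. The use of the Akizuki--Nakano vanishing theorem on $Z$ goes back to
\cite{s82} and \cite{ls94}, and we prove the small instance that we need. What is
new is that the parity is read off from the antipodal map, so that nothing has
to be translated into spin geometry on $M$.

The symmetric quaternion-K\"ahler manifolds of positive type are the \emph{Wolf
spaces} \cite{wolf65}: the three families $\HP^n$, $\Gr_2(\CM^{n+2})$,
$\widetilde{\Gr}_4(\RM^{n+4})$, and one space for each exceptional group. Proofs
that there are no non-symmetric examples have recently been announced
\cite{oai,hlw}; we make no use of them. Wolf spaces belong to the larger class of
\emph{inner} symmetric spaces, those $G/K$ for which $K$ has the same rank as $G$.
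For this class we obtain a short proof of the second result of \cite{gms}.

\begin{ath}[\cite{gms,ms}]\label{t1}
Among the simply connected irreducible inner symmetric spaces of compact type,
the weakly complex ones are exactly the spheres and the Hermitian symmetric
spaces.
\end{ath}

Quaternionic Grassmannians were treated by W.~C.~Hsiang and R.~H.~Szczarba
\cite{hs64}, and most real ones by P.~Sankaran \cite{s91} and Z.-Z.~Tang
\cite{t94}. In \cite{gms} the spaces of dimension divisible by $4$ are handled
by separate index computations. The last open case, $\E_7/(\SU(8)/\ZM_2)$, was
settled by Moroianu and Semmelmann \cite{ms}, who passed to a real Grassmannian
through the centralizer of a circle. We observe that a reduction of this kind
leads to a Wolf space in every case, so that no further index has to be computed.

\section{Proof of Theorem \ref{main}}

Let $M^{4n}$, $n\ge 2$, be quaternion-K\"ahler of positive type. Its twistor space
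$\pi:Z\to M$ is the $2$-sphere bundle of $\mathrm{Q}$. Let $D\subset\T Z$ be the
horizontal distribution of the Levi-Civita connection, so that $D\cong\pi^*\T M$
as real bundles. We use the following basic facts (\cite{s82},
\cite[Chapter 14]{besse}).
\begin{enumerate}
\item[(a)] $Z$ is a compact K\"ahler manifold of complex dimension $2n+1$, and the
fibres of $\pi$ are complex curves.
\item[(b)] $D$ is a holomorphic contact distribution, and the line bundle
$L=\T Z/D$ is positive. The contact condition gives holomorphic isomorphisms
$D\cong D^*\otimes L$ and $K_Z\cong L^{-n-1}$.
\item[(c)] The fibrewise antipodal map $\sigma:Z\to Z$ is antiholomorphic and
preserves $D$. Hence $d\sigma$ induces an isomorphism $L\cong\overline{\sigma^*L}$.
\end{enumerate}

We first recall how the Euler characteristic extends to a smooth complex vector
bundle $V$ over $Z$. Choose a connection on $V$ and Hermitian metrics on $V$ and
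$\T Z$, and let $\bar\partial_V$ be the $(0,1)$-part of the exterior covariant
derivative on $V$-valued forms. Whether or not $\bar\partial_V^2=0$, the operator
$$
\bar\partial_V+\bar\partial_V^*:
A^{0,\mathrm{even}}(V)\longrightarrow A^{0,\mathrm{odd}}(V)
$$
is elliptic. Let $\chi(V)\in\ZM$ be its index. Any two sets of choices are joined
by a path, so $\chi(V)$ depends only on the smooth isomorphism class of $V$. It is
additive under direct sums. If $V$ is holomorphic, Hodge theory gives
$\chi(V)=\sum_q(-1)^q\dim H^q(Z,V)$.

\begin{elem}\label{sym}
Every smooth complex vector bundle $V$ over $Z$ satisfies
$\chi(\overline{\sigma^*V})=\chi(V)$.
\end{elem}

\begin{proof}
Both $\sigma^*$ and complex conjugation exchange the types $(0,q)$ and $(q,0)$.
Thus $\alpha\mapsto\overline{\sigma^*\alpha}$ is an antilinear bijection from
$A^{0,q}(V)$ to $A^{0,q}(\overline{\sigma^*V})$. If we compute
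$\chi(\overline{\sigma^*V})$ with the transported connection and metrics, this
bijection commutes with $\bar\partial$ and preserves $L^2$-norms, so it also
commutes with $\bar\partial^*$. It therefore identifies the kernels, and the
cokernels, of the two operators.
\end{proof}

\begin{elem}\label{coh}
We have $\chi(D^*)=-\bb_2(Z)$ and $\chi(D^*\otimes L^{-1})=0$.
\end{elem}

\begin{proof}
Since $L$ is positive, the Kodaira--Akizuki--Nakano theorem \cite{an54} states that
\begin{equation}\label{kan}
H^q(Z,\Omega^p\otimes L^{-j})=0\qquad\text{for } j\ge1,\ p+q\le 2n.
\end{equation}
Put $F_j=D^*\otimes L^{-j}$. The cohomology sequence of
\begin{equation}\label{seq}
0\to L^{-j-1}\to\Omega^1\otimes L^{-j}\to F_j\to0
\end{equation}
together with \eqref{kan} gives
\begin{equation}\label{low}
H^q(Z,F_j)=0\qquad\text{for } j\ge1,\ q\le 2n-1.
\end{equation}
By (b) we have $F_j^*\otimes K_Z\cong F_{n-j}$, so Serre duality turns \eqref{low}
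into
\begin{equation}\label{high}
H^q(Z,F_j)=0\qquad\text{for } j\le n-1,\ q\ge 2.
\end{equation}
As $n\ge2$, both \eqref{low} and \eqref{high} apply to $F_1$, which therefore has no
cohomology at all.

By \eqref{high}, the cohomology of $F_0=D^*$ lies in degrees $0$ and $1$. In these
degrees it agrees with that of $\Omega^1$, by \eqref{seq} and the vanishing of
$H^q(Z,L^{-1})$ for $q\le2$. Hence $\chi(D^*)=h^{1,0}-h^{1,1}$. Finally,
$H^q(Z,\mathcal{O})$ is dual to $H^{2n+1-q}(Z,L^{-n-1})$, which vanishes for $q\ge1$
by \eqref{kan}. Hodge symmetry and the Hodge decomposition now give $h^{1,0}=0$ and
$h^{1,1}=\bb_2(Z)$.
\end{proof}

\begin{epr}\label{odd}
If $M$ is weakly complex, then $\bb_2(M)$ is odd.
\end{epr}

\begin{proof}
Suppose that $\T M\oplus\RM^k$ is the real bundle underlying a complex bundle
$\theta$. Then $k$ is even, and $\T M^\CM\oplus\CM^k\cong\theta\oplus\bar\theta$.
Pull this isomorphism back to $Z$ and tensor it with $L^{-1}$. Since
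$\pi^*\T M^\CM\cong D\oplus D^*$ and $D\otimes L^{-1}\cong D^*$, we obtain an
isomorphism of smooth complex bundles
$$
D^*\oplus(D^*\otimes L^{-1})\oplus(L^{-1})^{\oplus k}\;\cong\;
(\pi^*\theta\otimes L^{-1})\oplus(\pi^*\bar\theta\otimes L^{-1}).
$$
Let $V$ be the first summand on the right. By (c) and $\pi\circ\sigma=\pi$, the
second one is isomorphic to $\overline{\sigma^*V}$. Applying $\chi$ and using
Lemmas \ref{sym} and \ref{coh}, we get
$$
-\bb_2(Z)+k\,\chi(L^{-1})=2\chi(V),
$$
so $\bb_2(Z)$ is even. The K\"ahler class of $Z$ is non-zero on the fibres of $\pi$,
so $\bb_2(Z)=\bb_2(M)+1$ by the Leray--Hirsch theorem.
\end{proof}

In particular a weakly complex $M$ has $\bb_2(M)\neq0$, and Theorem \ref{main}
follows from (R). \qed

\begin{ere}
The hypothesis $n\ge2$ enters Proposition \ref{odd} only through $\chi(F_1)=0$. For
$n=1$ the bundles $F_0$ and $F_1$ are Serre dual and their Euler characteristics
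cancel. This is why the obstruction disappears for the weakly complex manifold
$\HP^1=\mathrm{S}^4$.
\end{ere}

\section{Proof of Theorem \ref{t1}}

Let $\Delta$ be a connected Dynkin diagram with a marked vertex $\alpha$, and let
$G$ be the corresponding simply connected compact group. The roots whose
$\alpha$-coefficient is even are the roots of a connected subgroup $K$ of maximal
rank, and $M(\Delta,\alpha)=G/K$ is a simply connected irreducible inner symmetric
space of compact type. Every such space arises in this way (\cite{bs49},
\cite[Chapter X]{hel78}). In the Cartan decomposition $\gg=\kk\oplus\mm$, the space
$\mm^\CM$ is the sum of the root spaces with odd $\alpha$-coefficient.

The next lemma is a general form of the reduction used for $\E_7$ in \cite{ms}.

\begin{elem}\label{del}
Let $\Delta'\subset\Delta$ be a connected subdiagram containing $\alpha$. If
$M(\Delta,\alpha)$ is weakly complex, so is $M(\Delta',\alpha)$.
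\end{elem}

\begin{proof}
Write $M=G/K$ and $M'=G'/K'$ for the two spaces. The inclusion $\gg'\subset\gg$
respects the Cartan decompositions and induces an equivariant immersion
$f:M'\to M$. Its normal bundle is $N=G'\times_{K'}\nn$, where $\nn$ is the
orthogonal complement of $\mm'$ in $\mm$. We have
$\nn^\CM=\nn^+\oplus\overline{\nn^+}$, where $\nn^+$ is the sum of those root spaces
in $\mm^\CM$ whose root has a positive coefficient at some vertex outside $\Delta'$.
Bracketing with $\kk'$ does not change the coefficients outside $\Delta'$, so $\nn^+$
is $K'$-invariant and $N$ is a complex bundle. Choose a complex bundle $N'$ with
$N\oplus N'$ trivial. Then $\T M'\oplus(N\oplus N')\cong f^*\T M\oplus N'$, and the
lemma follows.
\end{proof}

Hermitian symmetric spaces are complex and spheres have stably trivial tangent
bundle, so both are weakly complex. By the classification
\cite[Chapter X]{hel78}, any other space $M$ in Theorem \ref{t1} is either one of
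the five exceptional Wolf spaces, in which case we put $M'=M$, or appears in the
table below. There the simple roots are numbered as in \cite{bou},
$m=p+\lfloor q/2\rfloor$, and $M'$ is obtained by deleting the indicated vertices.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l|l}
$M$ & $(\Delta,\alpha)$ & deleted & $M'$\\ \hline
$\widetilde{\Gr}_{2p}(\RM^{2p+q})$, $p\ge2$, $q\ge3$
 & $(\mathrm{B}_m\text{ or }\mathrm{D}_m,\alpha_p)$
 & $\alpha_i$, $i\le p-2$ & $\widetilde{\Gr}_4(\RM^{q+4})$\\
$\Gr_p(\HM^{p+q})$, $p\ge1$, $q\ge2$
 & $(\mathrm{C}_{p+q},\alpha_p)$ & $\alpha_i$, $i\le p-1$ & $\HP^q$\\
$\F_4/\Spin(9)$ & $(\F_4,\alpha_4)$ & $\alpha_1$ & $\HP^2$\\
$\E_7/(\SU(8)/\ZM_2)$ & $(\E_7,\alpha_2)$ & $\alpha_7$ & $\E_6/\SU(6)\Sp(1)$\\
$\E_8/(\Spin(16)/\ZM_2)$ & $(\E_8,\alpha_1)$ & $\alpha_8$ & $\E_7/\Spin(12)\Sp(1)$
\end{tabular}
\end{center}

In every case $M'=G'/K'$ is a Wolf space of dimension at least $8$ with $K'$
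semisimple. Thus $\pi_2(M')\cong\pi_1(K')$ is finite and $\bb_2(M')=0$. By
Proposition \ref{odd}, $M'$ is not weakly complex, and by Lemma \ref{del} neither
is $M$. \qed

\end{document}
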